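\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\D}{\mathcal{D}}
\newcommand{\fD}{\mathrm{f}\mathcal{D}}
\newcommand{\Pop}{\mathcal{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Path}{\mathsf{P}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Tot}{Tot}

\title{Little disks contractads, Shrinking radii and Formality}
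\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The little disks contractad $\D_d$ assigns to a graph the space of families of small $d$-dimensional disks, one for each vertex, in which the two disks at the ends of any edge are disjoint. Khoroshkin and Lyskov showed that it is formal for $d\leq 2$ and, on chordal graphs, for all $d$. Their proofs use compactifications, logarithmic geometry and configuration space integrals.

We give an elementary proof that works on the spaces of disks themselves. In dimension two, framed or not, Arnold's forms respect composition modulo an explicit ideal, and shrinking the radii contracts this ideal. A Mayer--Vietoris argument then gives formality in every dimension, with no restriction on the graph. We also obtain rational coefficients and recover coformality for chordal graphs.
\end{abstract}

\maketitle
\setcounter{section}{-1}
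\tableofcontents

\section{Introduction}

\subsection{Motivation: from logarithmic forms to formality}

The configuration space of points in $\CC$ is formal for a simple reason: the forms $\dd\log(z_v-z_w)$ generate a copy of its cohomology inside the de Rham algebra \cite{Arn,Bri}. These forms do not respect the insertion of disks, and proofs of formality for the little disks \emph{operad} take a longer route. Kontsevich's proof \cite{Kon,LV} uses graph complexes and integrals over compactified configuration spaces. The proofs of Tamarkin \cite{Tam} and Petersen \cite{Pet} rest on Drinfeld's results on associators and the Grothendieck--Teichm\"uller group. Vaintrob \cite{Vai} and Dupont--Panzer--Pym \cite{DPP}, realising a proposal of Beilinson, replace the disks by log schemes on which logarithmic forms do compose correctly.

Contractads, introduced by Lyskov \cite{Lys}, are analogues of operads whose operations are indexed by connected graphs. Khoroshkin and Lyskov \cite{KL} proved the following formality theorem for the little disks contractads $\D_d$.
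\begin{itemize}
\item[(i)] Over $\CC$, both $\D_2$ and its framed version $\fD_2$ are formal.
\item[(ii)] Over $\RR$, the restriction of $\D_d$ to chordal graphs is formal and coformal for every $d$.
\end{itemize}
For (i) they extend the logarithmic proof. This involves wonderful compactifications, their $\psi$-classes, virtual morphisms of log schemes, Kato--Nakayama spaces, a Fulton--MacPherson model of $\D_2$, and Hodge theory. For (ii) they extend Kontsevich's proof. They leave open whether $\D_d$ is formal on all graphs when $d>2$.

We show that Arnold's forms suffice, and that no compactification is needed.

\subsection{Outline of the main results}

Formality is always meant in the Hopf sense used in \cite{KL}, which we recall in \S\ref{sec:formality}.

\begin{maintheorem}[Theorem~\ref{thm:plane}]\label{thm:A}
Over $\CC$, both $\D_2$ and $\fD_2$ are formal.
\end{maintheorem}

Write a little disk as a map $\zeta\mapsto z_v+a_v\zeta$. Under composition, the form $\dd\log(z_v-z_w)$ acquires an error term $\dd\log(1+\eps)$, where $\eps$ is linear in the ratios $a_v/(z_v-z_w)$. These ratios generate a differential ideal. The triangle inequality shows that composition preserves the ideal, and one integral along the flow $a_v\mapsto ta_v$ shows that it is acyclic. Dividing by it removes the error term. The only outside inputs are the de Rham theorem and Brieskorn's theorem on a single hyperplane arrangement.

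\begin{maintheorem}[Theorem~\ref{thm:all} and Corollary~\ref{cor:rational}]\label{thm:B}
Let $\kk$ be a field of characteristic zero. Then $\fD_2$ and all $\D_d$, $d\geq1$, are formal over $\kk$, on the class of all graphs.
\end{maintheorem}

This contains the formality statement in (ii) and answers the question left open in \cite{KL}. The proof uses the fact that two points of $\CC\times\RR^{d-2}$ differ exactly when one of their two projections does. The rest of (ii) then follows by Koszul duality.

\begin{maintheorem}[Theorem~\ref{thm:coformal}]\label{thm:C}
Over a field of characteristic zero, the restriction of $\D_d$ to chordal graphs is coformal. For $d\geq 2$ its Lie model is the Drinfeld--Kohno contractad.
\end{maintheorem}

Several of the ideas are borrowed. That logarithmic forms compose correctly in the limit of small disks is the principle behind \cite{Vai,DPP,KL}; our contribution is to realise this limit as the quotient by an acyclic ideal of ordinary forms. Obtaining a pure weight grading in dimension $d$ from the factor $\CC$ of $\CC\times\RR^{d-2}$ is the strategy of Boavida de Brito and Horel \cite{BH} for operads. They use an additivity theorem and the Grothendieck--Teichm\"uller action, where we use an open cover and Theorem~\ref{thm:A}. The step from purity to formality is the truncation argument of \cite{CH}. The descent and Koszulness arguments of \S\ref{sec:applications} adapt standard ones, which are credited there. For even $d$, formality of the individual spaces $\D_d(\Gamma)$ follows from \cite{FY}.

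\subsection{Structure of the paper}

In \S\ref{sec:disks} we encode the contractad structure as a functor and list the classical facts that we use. Theorem~\ref{thm:A} is proved in \S\ref{sec:plane}. The other dimensions are treated over $\CC$ in \S\ref{sec:higher}. In \S\ref{sec:applications} we change the ground field and prove Theorem~\ref{thm:C}. No result of \cite{KL} is used.

\section{Little disks contractads as functors}\label{sec:disks}

In this section we collect all structure maps of $\D_d$ into one diagram of spaces. Formality then becomes a statement about one diagram of algebras.

\subsection{Graphs and words}

Graphs $\Gamma=(V_\Gamma,E_\Gamma)$ are finite and simple, and may be disconnected or empty. A \emph{little disk} is a map $f(x)=x_0+ax$ of the open unit disk of $\RR^d$ into itself, with $a>0$. Thus $|x_0|+a\leq1$. The space $\D_d(\Gamma)$ consists of the families of little disks $f_v(x)=x_v+a_vx$, $v\in V_\Gamma$, such that
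\[
a_v+a_w\leq|x_v-x_w|\qquad\text{for every edge }vw.
\]
For $d=2$ we write $z_v\in\CC$ for the centres. The framed version $\fD_2=\D_2\rtimes\mathrm{SO}(2)$ is obtained by allowing $a_v\in\CC^\times$ and putting $|a_v|$ in all the inequalities.

Given a family $(f_v)$ and a word $p=v_1\cdots v_m$ in the vertices, put $f_p=f_{v_1}\circ\dots\circ f_{v_m}$. The empty word gives the identity.

\begin{definition}
The objects of the category $\W$ are graphs. A morphism $\phi\colon\Gamma'\to\Gamma$ assigns to each $v\in V_\Gamma$ a word $\phi(v)$ in $V_{\Gamma'}$, in such a way that for every edge $vw$ of $\Gamma$
\begin{equation}\label{eq:words}
\phi(v)=p\,v'q,\qquad \phi(w)=p\,w'r
\end{equation}
for some edge $v'w'$ of $\Gamma'$ and some words $p,q,r$. Morphisms compose by substitution.
\end{definition}

The letters $v',w'$ stand in the first position where the two words differ. So \eqref{eq:words} is unique, and we write $\phi(vw)=v'w'$. Substitution preserves condition \eqref{eq:words} and composes these maps of edges. The rule $(f_{v'})\mapsto(f_{\phi(v)})$ makes $\D_d$ and $\fD_2$ functors from $\W$ to spaces, because $f_pf_{v'}f_q$ and $f_pf_{w'}f_r$ have disjoint images whenever $f_{v'}$ and $f_{w'}$ do. Disjoint union is the product in $\W$, and both functors preserve finite products.

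Let $\Gamma$ be connected, and let $G\subset V_\Gamma$ induce a connected subgraph $\Gamma|_G$. Let $\Gamma/G$ be the graph obtained by contracting $G$ to a single vertex $g$. Define
\[
\circ^\Gamma_G\colon\Gamma/G\sqcup\Gamma|_G\to\Gamma,\qquad
v\mapsto\begin{cases}gv,&v\in G,\\ v,&v\notin G.\end{cases}
\]
On disks this morphism induces the contractad composition. The unit is induced by the unique morphism from the empty graph to the one-vertex graph. Graph isomorphisms also belong to $\W$. The contractad axioms already hold in $\W$: a composite indexed by a rooted tree sends $v$ to the list of inputs met on the way from the root to the leaf $v$, in whatever order it is formed. A related functorial description of compositions, for oriented matroids, appears in \cite{CL}.

\subsection{Hopf formality}\label{sec:formality}

A \emph{cdga} is a unital $\mathbb{Z}$-graded commutative differential algebra over a field $\kk$ of characteristic zero. We write $A(X)=A_{PL}(X)\otimes\kk$ for Sullivan's polynomial forms. A functor $F$ with values in cdgas is \emph{formal} if a zigzag of natural quasi-isomorphisms connects it to a functor with zero differential. The latter is then isomorphic to $H^\bullet(F)$.

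For $\Pop=\D_d$ or $\fD_2$ we shall prove that the functor $\Gamma\mapsto A(\Pop(\Gamma))$ on $\W^{\mathrm{op}}$ is formal. This gives formality of the contractad. Indeed, the tensor product is the coproduct of cdgas. Hence every functor $F$ from $\W^{\mathrm{op}}$ to cdgas is lax symmetric monoidal by means of the projections, and every natural transformation is monoidal. In particular we have maps
\[
F(\Gamma)\xrightarrow{(\circ^\Gamma_G)^*}F(\Gamma/G\sqcup\Gamma|_G)\longleftarrow F(\Gamma/G)\otimes F(\Gamma|_G),
\]
with all their equivariance, counit and coassociativity identities. If $F$ is quasi-isomorphic to $A(\Pop)$, then the right arrow is a quasi-isomorphism by the K\"unneth theorem, and so is $\kk\to F(\varnothing)$. Thus $F$ is a weak Hopf cocontractad, as in \cite[\S4.3]{KL}. Our zigzag is therefore a zigzag of quasi-isomorphisms of weak Hopf cocontractads between $A(\Pop)$ and $H^\bullet(\Pop)$. This is the notion of formality in \cite[\S4.3, \S5.4]{KL}.

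\subsection{Configuration spaces and their cohomology}

Let $\Conf_\Gamma(\RR^d)$ be the space of families of points $(x_v)_{v\in V_\Gamma}$ with $x_v\neq x_w$ for every edge $vw$. We need the usual comparison of disks with points in a slightly more general form.

\begin{lemma}\label{lem:centres}
Fix a finite set $V$ and finitely many triples $(v,w,\rho)$, where $v\neq w$ lie in $V$ and $\rho$ is a nonzero orthogonal projection of $\RR^d$. Let $X$ be the space of $V$-indexed families of little disks with $a_v+a_w\leq|\rho(x_v-x_w)|$ for all these triples. Let $U\subset(\RR^d)^V$ be given by the conditions $\rho(x_v)\neq\rho(x_w)$. Then taking centres is a homotopy equivalence $X\to U$. In particular, $\D_d(\Gamma)\simeq\Conf_\Gamma(\RR^d)$.
\end{lemma}

\begin{proof}
Let $U_1\subset U$ be the subset where all $|x_v|<1$. Its inclusion is a homotopy equivalence, by the homotopy $x\mapsto x/(1+t\max_v|x_v|)$. The map $X\to U_1$ has convex fibres. It also has a continuous section: take all radii equal to one third of the least of the numbers $1-|x_v|$ and $|\rho(x_v-x_w)|$.
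\end{proof}

Let $\Path_2$ be the graph with two vertices and one edge, and let $d\geq2$. An oriented edge $vw$ defines a morphism $\Gamma\to\Path_2$ in $\W$. Pulling back the generator for $\D_d(\Path_2)\simeq S^{d-1}$ gives a class $\omega_{vw}=(-1)^d\omega_{wv}\in H^{d-1}(\D_d(\Gamma))$. We use three known facts, each about a single space.

\begin{itemize}
\item[(F1)] For nonzero linear forms $\ell_1,\dots,\ell_m$ on $\CC^n$, the $\CC$-algebra generated by the forms $\dd\log\ell_i$ maps isomorphically onto the complex cohomology of $\{\ell_1\cdots\ell_m\neq0\}$ \cite[Lemme~5]{Bri}.
\item[(F2)] The classes $\omega_{vw}$ generate the algebra $H^\bullet(\D_d(\Gamma))$; see \cite[\S5]{dLS} or \cite[Lemma~5.3.1]{Lys}.
\item[(F3)] For the complete graph on an ordered set, we have
\[
\omega_{vw}^2=0,\qquad \omega_{uv}\omega_{vw}+\omega_{vw}\omega_{wu}+\omega_{wu}\omega_{uv}=0,
\]
and the monomials $\omega_{u_1v_1}\cdots\omega_{u_mv_m}$ with $u_i<v_i$ and $v_1<\dots<v_m$ form a basis of the cohomology \cite{Arn,Coh}.
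\end{itemize}

Only (F1) is needed in dimension two, and (F3) is needed only for coformality.

\section{Shrinking radii and Formality in dimension two}\label{sec:plane}

In this section $\kk=\CC$, and $\Pop$ is either $\D_2$ or $\fD_2$. We find a small algebra of forms on $\Pop$ that is closed under composition, and divide it by an acyclic ideal.

\subsection{Smooth forms}\label{sec:smooth}

Let $X$ be a subset of a finite-dimensional real vector space whose interior is dense in $X$. Let $\Omega(X)$ be the cdga of complex-valued smooth forms on the interior that extend smoothly to an open neighbourhood of $X$. The values of an extension at points of $X$ are determined by continuity. Hence $\Omega$ is functorial for \emph{smooth} maps, by which we mean maps that extend smoothly to a neighbourhood.

There are natural maps $\Omega(X)\to\Omega_\Delta(X)\leftarrow A(X)$, where $\Omega_\Delta(X)$ consists of compatible families of smooth forms on the smooth singular simplices of $X$. For a manifold with finite Betti numbers both maps are quasi-isomorphisms \cite[Theorem~11.4]{FHT}. The cohomology of all three functors is invariant under smooth homotopies.

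For $0<t\leq1$, let $s_t\colon\Pop(\Gamma)\to\Pop(\Gamma)$ multiply every $a_v$ by $t$ and fix the centres. For $t<1$ its image lies in the interior. So the interior of $\Pop(\Gamma)$ is dense, and its inclusion is a smooth homotopy equivalence. It follows that $\Omega(\Pop)$ and $A(\Pop)$ are quasi-isomorphic functors on $\W^{\mathrm{op}}$, and we may work with $\Omega(\Pop)$.

\subsection{Relative radii}

For each oriented edge $vw$, consider the function
\[
u_{vw}=\frac{a_v}{z_v-z_w}
\]
on $\Pop(\Gamma)$. We now treat $z_v,a_v,u_{vw}$ as independent complex coordinates, and define the convex set
\[
B(\Gamma)=\bigl\{(z,a,u)\ :\ |z_v|<1,\quad |z_v|+|a_v|\leq1,\quad |u_{vw}|+|u_{wv}|\leq1\bigr\}.
\]
The functions above give a smooth map $j\colon\Pop(\Gamma)\to B(\Gamma)$. Note that $B(\Gamma)$ contains points with $a=0$ and $u=0$.

The first two conditions say exactly that $f_v(\zeta)=z_v+a_v\zeta$ maps the open unit disk into itself. For a word $p$, write $f_p(\zeta)=z_p+a_p\zeta$. Then $z_p$ and $a_p$ are polynomials on $B(\Gamma)$, and they satisfy the same two conditions.

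Let $\phi\colon\Gamma'\to\Gamma$ be a morphism and $vw$ an edge of $\Gamma$. In the notation of \eqref{eq:words}, we have $\phi^*z_v=f_p(z_{v'}+a_{v'}z_q)$ and $\phi^*z_w=f_p(z_{w'}+a_{w'}z_r)$. Subtracting gives
\begin{equation}\label{eq:key}
\phi^*(z_v-z_w)=a_p\,(z_{v'}-z_{w'})\,(1+\eps),\qquad \eps=u_{v'w'}z_q+u_{w'v'}z_r.
\end{equation}
Since $\phi^*a_v=a_pa_{v'}a_q$ and $\phi^*a_w=a_pa_{w'}a_r$, we get
\begin{equation}\label{eq:u}
\phi^*u_{vw}=\frac{u_{v'w'}\,a_q}{1+\eps},\qquad \phi^*u_{wv}=\frac{u_{w'v'}\,a_r}{1+\eps}.
\end{equation}

\begin{lemma}\label{lem:extend}
We have $|\eps|<1$ on all of $B(\Gamma')$. The functions $z_{\phi(v)}$, $a_{\phi(v)}$ and the right-hand sides of \eqref{eq:u} define a smooth map $\hat\phi\colon B(\Gamma')\to B(\Gamma)$ with $\hat\phi\circ j=j\circ\phi$.
\end{lemma}

\begin{proof}
First, $|\eps|\leq\max(|z_q|,|z_r|)<1$. Next,
\[
|u_{v'w'}a_q|+|u_{w'v'}a_r|+|\eps|\leq|u_{v'w'}|\bigl(|a_q|+|z_q|\bigr)+|u_{w'v'}|\bigl(|a_r|+|z_r|\bigr)\leq1.
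\]
So the absolute values of the two numerators in \eqref{eq:u} add up to at most $1-|\eps|\leq|1+\eps|$, and $\hat\phi$ lands in $B(\Gamma)$. The identity $\hat\phi\circ j=j\circ\phi$ is \eqref{eq:u}.
\end{proof}

\subsection{The acyclic ideal}

Let $L(\Gamma)\subset\Omega(\Pop(\Gamma))$ be the subalgebra generated by the forms
\[
\eta_{vw}=\dd\log(z_v-z_w)\quad(vw\in E_\Gamma),\qquad \dd\log a_v\quad(v\in V_\Gamma),
\]
together with the functions $\log a_v$ in the unframed case. Let $I(\Gamma)\subset\Omega(B(\Gamma))$ be the ideal generated by all $u_{vw}$ and $\dd u_{vw}$. Put
\[
J(\Gamma)=\operatorname{span}\{\lambda\wedge j^*\beta:\lambda\in L(\Gamma),\ \beta\in I(\Gamma)\},\qquad \E(\Gamma)=L(\Gamma)+J(\Gamma).
\]
Then $\E(\Gamma)$ is a sub-cdga of $\Omega(\Pop(\Gamma))$, and $J(\Gamma)$ is a dg ideal of $\E(\Gamma)$.

\begin{lemma}\label{lem:functor}
Both $\E$ and $J$ are subfunctors of $\Omega(\Pop)$.
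\end{lemma}

\begin{proof}
By \eqref{eq:u} and Lemma~\ref{lem:extend}, we have $\phi^*j^*I(\Gamma)=j^*\hat\phi^*I(\Gamma)\subset j^*I(\Gamma')$. It remains to show that $\phi^*L(\Gamma)\subset\E(\Gamma')$. The pullback of $a_v$ is a product of coordinates $a_{v'}$. So $\dd\log a_v$, and $\log a_v$ in the unframed case, pull back into $L(\Gamma')$. Finally, \eqref{eq:key} gives
\[
\phi^*\eta_{vw}=\eta_{v'w'}+\dd\log a_p+j^*\frac{\dd\eps}{1+\eps}.
\]
The last term lies in $j^*I(\Gamma')$, because $\eps\in I(\Gamma')$ and $1+\eps$ does not vanish on $B(\Gamma')$.
\end{proof}

\begin{lemma}\label{lem:acyclic}
The complex $J(\Gamma)$ is acyclic, and $L(\Gamma)\cap J(\Gamma)=0$.
\end{lemma}

\begin{proof}
We omit $\Gamma$ from the notation. Let $s_t$ act on $B$ by $(z,a,u)\mapsto(z,ta,tu)$. This commutes with $j$, and on $B$ it is also defined at $t=0$.

For $\lambda\in L$, the form $s_t^*\lambda$ is a finite sum $\sum_m(\log t)^m\lambda_m$ with $\lambda_m\in L$. The space $J$ is spanned by forms $\alpha=\lambda\wedge j^*(\upsilon\wedge\gamma)$, where $\upsilon$ is some $u_{vw}$ or $\dd u_{vw}$ and $\gamma\in\Omega(B)$. Since $s_t^*\upsilon=t\upsilon$, we have
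\begin{equation}\label{eq:scale}
s_t^*\alpha=t\sum_m(\log t)^m\,\lambda_m\wedge j^*(\upsilon\wedge s_t^*\gamma).
\end{equation}
Extend $\gamma$ to an open set $O\supset B$. The points $b$ with $s_tb\in O$ for all $t\in[0,1]$ form an open neighbourhood of $B$. On this neighbourhood $s_t^*\gamma$ is jointly smooth in $b$ and $t\in[0,1]$. As $(\log t)^m$ is integrable, the form $\int_0^1(\log t)^ms_t^*\gamma\,\dd t$ lies in $\Omega(B)$ and may be differentiated under the integral sign. Thus \eqref{eq:scale} shows that for every $\alpha\in J$
\[
\lim_{t\to0}s_t^*\alpha=0\ \text{ pointwise},\qquad K\alpha:=\int_0^1s_t^*\alpha\,\frac{\dd t}{t}\in J,\qquad \dd K\alpha=K\dd\alpha.
\]
A polynomial in $\log t$ that tends to zero as $t\to0$ is zero. Hence $L\cap J=0$.

Let $\iota$ be contraction with the vector field $\frac{\partial}{\partial t}s_t|_{t=1}$. We have $\iota\eta_{vw}=0$, $\iota\,\dd\log a_v=1$ and $\iota\,\dd u_{vw}=u_{vw}$. So the derivation $\iota$ preserves $L$, $I$ and $J$. If $\alpha\in J$ is closed, Cartan's formula gives
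\[
\alpha=\int_0^1\frac{\partial}{\partial t}s_t^*\alpha\,\dd t=K(\dd\iota\alpha)=\dd(K\iota\alpha),
\]
and $K\iota\alpha\in J$.
\end{proof}

\subsection{Formality}

\begin{theorem}\label{thm:plane}
The functors $A(\D_2)$ and $A(\fD_2)$ on $\W^{\mathrm{op}}$ are formal over $\CC$.
\end{theorem}

\begin{proof}
Put $Y=\Conf_\Gamma(\CC)\times(\CC^\times)^{V_\Gamma}$ in the framed case and $Y=\Conf_\Gamma(\CC)\times\RR_{>0}^{V_\Gamma}$ in the unframed case. The inclusion $\Pop(\Gamma)\subset Y$ is a homotopy equivalence by Lemma~\ref{lem:centres}. The generators of $L(\Gamma)$ are real analytic on the connected manifold $Y$, so they satisfy the same relations on $Y$ as on $\Pop(\Gamma)$.

In the framed case, $L(\Gamma)$ is therefore the algebra of (F1) for the arrangement complement $Y$. In the unframed case, it is the algebra of (F1) for $\Conf_\Gamma(\CC)$ tensored with the polynomial de Rham algebra $\CC[\log a_v,\dd\log a_v]$. In both cases $L(\Gamma)\to\Omega(\Pop(\Gamma))$ is a quasi-isomorphism. By Lemma~\ref{lem:acyclic}, $\E(\Gamma)=L(\Gamma)\oplus J(\Gamma)$ with $J(\Gamma)$ acyclic. So Lemma~\ref{lem:functor} gives natural quasi-isomorphisms
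\[
\Omega(\Pop)\longleftarrow\E\longrightarrow\E/J,\qquad\text{with }(\E/J)(\Gamma)\cong L(\Gamma).
\]

In the framed case $\E/J$ has zero differential, and we are done. In the unframed case, divide $\E/J$ by the ideal generated by all $\log a_v$ and $\dd\log a_v$. This ideal is a subfunctor, since $\phi^*\log a_v$ is a sum of functions $\log a_{v'}$. It is acyclic by the polynomial Poincar\'e lemma, and the quotient has zero differential.
\end{proof}

\section{Higher dimensions}\label{sec:higher}

In this section we deduce the general case from Theorem~\ref{thm:plane}, still over $\CC$. The case $d=1$ is immediate. The components of $\Conf_\Gamma(\RR)$ are convex, so the natural inclusion $H^0(\D_1)\to A(\D_1)$ is a quasi-isomorphism. From now on $d\geq3$, and we write points of $\RR^d=\CC\times\RR^{d-2}$ as $(z,y)$.

\subsection{A cubical Mayer--Vietoris model}

A face of the cube $[0,1]^{E_\Gamma}$ is a product $c=\prod_ec(e)$, where each $c(e)$ is $\{0\}$, $\{1\}$ or $[0,1]$. For $i=0,1$, let $\Gamma^i_c$ be the graph with vertex set $V_\Gamma$ and with those edges $e$ for which $i\in c(e)$.

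A little disk in $\RR^d$ projects to little disks in $\CC$ and in $\RR^{d-2}$, and both projections respect composition. Let $X_c\subset\D_d(\Gamma)$ consist of the families whose projections lie in $\D_2(\Gamma_c^0)$ and $\D_{d-2}(\Gamma_c^1)$ respectively. Every edge of $\Gamma$ lies in $\Gamma^0_c$ or in $\Gamma^1_c$. So by Lemma~\ref{lem:centres} both maps
\begin{equation}\label{eq:pieces}
X_c\longrightarrow\D_2(\Gamma^0_c)\times\D_{d-2}(\Gamma^1_c)\longrightarrow U_c:=\Conf_{\Gamma^0_c}(\CC)\times\Conf_{\Gamma^1_c}(\RR^{d-2})
\end{equation}
are homotopy equivalences.

The pairs $(\Gamma,c)$ form a category. A morphism $(\Gamma',c')\to(\Gamma,c)$ is a morphism $\phi\colon\Gamma'\to\Gamma$ of $\W$ such that $c(e)\subset c'(\phi(e))$ for all $e\in E_\Gamma$. Then $(\Gamma,c)\mapsto\Gamma^i_c$ is a functor to $\W$. Consequently $X_c$ is a functor of $(\Gamma,c)$, and the first map in \eqref{eq:pieces} is natural.

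Let $F$ be a contravariant functor from these pairs to cdgas, and write $\Omega_{\mathrm{pol}}(c)$ for the polynomial forms on $c$. Define
\[
(\Tot F)(\Gamma)\subset\prod_c\Omega_{\mathrm{pol}}(c)\otimes F(\Gamma,c)
\]
to consist of the families $(\alpha_c)$ such that, for all faces $b\subset c$, the elements $\alpha_b$ and $\alpha_c$ have the same image in $\Omega_{\mathrm{pol}}(b)\otimes F(\Gamma,c)$. This is a functor from $\W^{\mathrm{op}}$ to cdgas. Indeed, let $\phi\colon\Gamma'\to\Gamma$ be a morphism and $c'$ a face for $\Gamma'$, and put $c(e)=c'(\phi(e))$. Then $(\phi^*\alpha)_{c'}$ is obtained from $\alpha_c$ by applying $F(\Gamma,c)\to F(\Gamma',c')$ and pulling back along the affine map $c'\to c$, $(t_{e'})\mapsto(t_{\phi(e)})$.

\begin{lemma}\label{lem:tot}
The construction $\Tot$ preserves quasi-isomorphisms, and there are natural quasi-isomorphisms
\[
A(\D_d(\Gamma))\longrightarrow\Tot A(X_c)\longleftarrow\Tot\bigl(A(\D_2(\Gamma^0_c))\otimes A(\D_{d-2}(\Gamma_c^1))\bigr).
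\]
\end{lemma}

\begin{proof}
For a single edge, $\Tot$ is the usual homotopy pullback
\[
F_{\{0\}}\times_{F_{[0,1]}}F_{[0,1]}[t,\dd t]\times_{F_{[0,1]}}F_{\{1\}}.
\]
In general it is obtained by applying this construction to one edge after another, because $\Omega_{\mathrm{pol}}(c)=\bigotimes_e\Omega_{\mathrm{pol}}(c(e))$. So it preserves quasi-isomorphisms. The right arrow is then a quasi-isomorphism by \eqref{eq:pieces} and the K\"unneth theorem.

The left arrow is $\alpha\mapsto(1\otimes\alpha|_{X_c})$. For a fixed $\Gamma$, taking centres identifies it in cohomology with $A(\Conf_\Gamma(\RR^d))\to\Tot A(U_c)$. For open sets $O,O'$, the Mayer--Vietoris theorem says that $A(O\cup O')$ maps quasi-isomorphically to the homotopy pullback of $A(O)\to A(O\cap O')\leftarrow A(O')$. It remains to apply this, one edge at a time, to
\[
\Conf_\Gamma(\RR^d)=\bigcap_{vw\in E_\Gamma}\bigl(\{z_v\neq z_w\}\cup\{y_v\neq y_w\}\bigr).\qedhere
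\]
\end{proof}

\subsection{Weights and Formality}

\begin{theorem}\label{thm:all}
For every $d\geq1$, the functor $A(\D_d)$ on $\W^{\mathrm{op}}$ is formal over $\CC$.
\end{theorem}

\begin{proof}
Only $d\geq3$ remains. By Lemma~\ref{lem:tot} and Theorem~\ref{thm:plane}, the functor $A(\D_d)$ is quasi-isomorphic to
\[
M(\Gamma)=\Tot\bigl(H^\bullet(\D_2(\Gamma^0_c))\otimes A(\D_{d-2}(\Gamma_c^1))\bigr).
\]
Call the degree in the factor $H^\bullet(\D_2(\Gamma_c^0))$ the \emph{weight}. This gives a decomposition $M=\bigoplus_mM_m$ into subcomplexes. It is natural in $\Gamma$, and weights add under products.

Take $\Gamma=\Path_2$. Then only the weights $0$ and $1$ occur. The complex $M_0(\Path_2)$ is the homotopy pullback of
\[
A(\D_{d-2}(\text{two isolated vertices}))\longrightarrow A(\D_{d-2}(\Path_2))\xleftarrow{\ =\ }A(\D_{d-2}(\Path_2)),
\]
so it has the cohomology of a point. Hence the generator of $H^{d-1}(M(\Path_2))$ has weight $1$. By naturality, so does every class $\omega_{vw}$ for every graph. By (F2), the cohomology of $M_m(\Gamma)$ is therefore concentrated in degree $m(d-1)$.

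Let $T_m\subset M_m$ consist of all elements of degree less than $m(d-1)$ and the cocycles of degree $m(d-1)$. Then $T=\bigoplus_mT_m$ is a subfunctor of cdgas. Send the cocycles of degree $m(d-1)$ in $T_m$ to their classes, and send the lower degrees to zero. This is a natural map of cdgas $T\to H^\bullet(M)$. Both arrows in $M\leftarrow T\to H^\bullet(M)$ are quasi-isomorphisms.
\end{proof}

\section{Rational coefficients and Coformality}\label{sec:applications}

This section is purely algebraic. We first pass from $\CC$ to $\QQ$, and then turn to chordal graphs.

\subsection{Descent}

It is classical that formality does not depend on the ground field of characteristic zero \cite{Sul,HS}; see \cite{Emp} for general versions. We need this for diagrams, with no finiteness hypothesis, so we include a proof. It combines the bigraded resolutions of \cite{HS} with a linear retraction, as in \cite[\S1]{CPRW}.

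\begin{lemma}\label{lem:descent}
Let $F$ be a functor from an essentially small category to cdgas over $\QQ$. If $F_\CC=F\otimes\CC$ is formal, then so is $F$.
\end{lemma}

\begin{proof}
We may assume that the category is small. All maps below are natural. Put $H=H^\bullet(F)$.

\emph{A resolution.} We build a diagram of cdgas $Q$ that is free as a diagram of graded commutative algebras. This means that each generator sits at one object, and that $Q(i)$ is free on the formal images of the generators under all arrows to $i$. Besides its degree, each generator has a \emph{level} $n\geq0$. Levels add under products, and $Q_n$ denotes the part of level $n$. Take a closed generator of level $0$ for each homogeneous element of $H$. This gives a surjection $\pi\colon Q_0\to H$. Inductively, take a generator $x$ of level $n+1$ with $\dd x=q$ for each homogeneous cocycle $q\in Q_n$, where for $n=0$ we require $\pi q=0$. Then
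\begin{equation}\label{eq:tate}
\cdots\xrightarrow{\ \dd\ }Q_1\xrightarrow{\ \dd\ }Q_0\xrightarrow{\ \pi\ }H\longrightarrow0
\end{equation}
is exact, so $\pi$ extends by zero to a quasi-isomorphism $Q\to H$.

By induction on the level, any map out of $Q$ lifts through a surjective quasi-isomorphism, and a lift given on the generators up to some level can be extended. A quasi-isomorphism $C\to C'$ can be replaced by the surjective one $C\times_{C'}C'[t,\dd t]\to C'$, whose source projects to $C$. We may assume that the zigzag from $H\otimes\CC$ to $F_\CC$ induces the identity in cohomology. Moving along it, we obtain a map $f\colon Q\to F_\CC$ with
\begin{equation}\label{eq:class}
[f(q)]=\pi q\qquad\text{for }q\in Q_0.
\end{equation}
It suffices to find such a map with values in $F$, since it is then a quasi-isomorphism $Q\to F$.

Write $\CC=\QQ\oplus N$ as rational vector spaces, and let $\alpha''\in F\otimes N$ be the second component of $\alpha\in F_\CC$. Suppose that $f$ is rational on the generators of level less than $n$. We shall make it rational on the generators of level $n$, keeping \eqref{eq:class} and the values on lower generators. The value on each generator then stabilises as $n$ grows, and the limit is the required map. For a generator $x$ of level $n$, the element $f(x)''$ is a cocycle, because $\dd f(x)=f(\dd x)$ is rational.

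\emph{Step 1: making $f(x)''$ exact.} For $n=0$ it is exact by \eqref{eq:class}. For $n\geq1$ we construct a derivation $\theta\colon Q\to Q\otimes N$ of degree $0$ that lowers the level by $n$ and commutes with $\dd$. It vanishes on the generators of level less than $n$. For $x$ of level $n$, choose $\theta x\in Q_0\otimes N$ with $\pi\theta x=[f(x)'']$. Then
\[
\pi\theta q=[f(q)'']\qquad\text{for all }q\in Q_n.
\]
Indeed, if a monomial in $Q_n$ has only factors of level less than $n$, then both sides vanish on it. Otherwise it is one factor of level $n$ times an element of $Q_0$, and \eqref{eq:class} applies.

For a generator $y$ of level $n+1$ we get $\pi\theta\dd y=[\dd f(y)'']=0$. By \eqref{eq:tate} we can choose $\theta y\in Q_1\otimes N$ with $\dd\theta y=\theta\dd y$. For a generator $y$ of higher level, $\theta\dd y$ is by induction a cocycle of positive level, so \eqref{eq:tate} again provides $\theta y$.

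Extend $f$ and $\theta$ linearly to $Q\otimes\CC$. Since $\theta$ lowers the level, $e^{-\theta}$ is a well-defined cdga automorphism. It fixes the generators of level less than $n$, and it sends a generator $x$ of level $n$ to $x-\theta x$. Replace $f$ by $fe^{-\theta}$. Then $f(x)''=\dd b_x$ for some $b_x\in F\otimes N$.

\emph{Step 2: making $f(x)''$ zero.} Lift $f$ through the evaluation map $F_\CC[t,\dd t]\to F_\CC$ at $t=0$. Choose the lift to be constant in $t$ on the generators of level less than $n$, and to be $x\mapsto f(x)-\dd(tb_x)$ on those of level $n$. Now evaluate at $t=1$. The new map is homotopic to $f$, so it satisfies \eqref{eq:class}. It agrees with $f$ on the generators of level less than $n$, and it is rational on those of level $n$.
\end{proof}

Apply the lemma to Theorems~\ref{thm:plane} and~\ref{thm:all}, and extend scalars from $\QQ$ to $\kk$. In view of \S\ref{sec:formality}, we obtain the following.

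\begin{corollary}\label{cor:rational}
Over any field of characteristic zero, the functors $A(\fD_2)$ and $A(\D_d)$, $d\geq1$, are formal. Hence so are the contractads $\fD_2$ and $\D_d$.
\end{corollary}

\subsection{Chordal graphs}

A graph is \emph{chordal} if it has no induced cycle of length at least four. Equivalently, its vertices can be ordered so that the earlier neighbours of each vertex are pairwise adjacent \cite{Ros}. This class is closed under disjoint unions, induced subgraphs and contractions.

For $d\geq2$, the \emph{Drinfeld--Kohno Lie algebra} $\mathfrak{t}_d(\Gamma)$ has generators $t_{vw}=(-1)^dt_{wv}$ of degree $2-d$, indexed by the edges. Its relations are $[t_{uv},t_{uw}+t_{vw}]=0$ for each triangle, and $[t_e,t_{e'}]=0$ for distinct edges that lie in no common triangle. Let $C^\bullet_{\mathrm{CE}}$ denote Chevalley--Eilenberg cochains, with duals taken separately in each bracket length. \emph{Coformality} means that $A(\D_d)$ is quasi-isomorphic to $C^\bullet_{\mathrm{CE}}$ of a contractad of graded Lie algebras with zero differential. For $d=1$ all components of $\D_1(\Gamma)$ are contractible, so their Lie models are zero and there is nothing to add to formality.

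\begin{theorem}\label{thm:coformal}
For $d\geq2$, the functors $A(\D_d)$ and $C^\bullet_{\mathrm{CE}}(\mathfrak{t}_d)$ are quasi-isomorphic on the full subcategory of chordal graphs in $\W$, over any field of characteristic zero.
\end{theorem}

\begin{proof}
Let $\Gamma$ be chordal, with its vertices ordered as above. We first check that $H=H^\bullet(\D_d(\Gamma))$ is Koszul. For even $d$ this is a case of \cite{SY}; the following standard argument covers both parities.

Let $H'$ be the graded commutative algebra on the symbols $\omega_{vw}=(-1)^d\omega_{wv}$, with the relations of (F3) for the edges and triangles of $\Gamma$. These relations hold in $H$ by naturality, so $H'$ surjects onto $H$ by (F2). Order the edges by their larger endpoint, and then by the smaller one. Call a product $\omega_e\omega_{e'}$ \emph{allowed} if $\max e<\max e'$. Every other product of two generators is a combination of lexicographically smaller allowed ones. Indeed, if $\max e>\max e'$ we swap the factors, and squares vanish. If $u,w<v$ are distinct neighbours of $v$, then $uw$ is an edge, and
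\[
\omega_{uv}\omega_{wv}=\pm\omega_{uw}\omega_{uv}\pm\omega_{uw}\omega_{wv}.
\]
So $H'$ is spanned by the monomials in which all consecutive pairs are allowed. By (F3), these monomials are linearly independent after pullback to the complete graph on $V_\Gamma$. Hence $H'=H$, and they form a Poincar\'e--Birkhoff--Witt basis. A quadratic algebra with such a basis is Koszul \cite[Theorem~5.3]{Pri}.

The relations of $\mathfrak{t}_d(\Gamma)$ are the annihilator of those of $H'$, so $\mathfrak{t}_d(\Gamma)$ is the quadratic dual Lie algebra of $H$. A morphism $\phi$ of $\W$ acts by $\phi^*\omega_e=\omega_{\phi(e)}$, as one sees by sliding the centres of $f_q$ and $f_r$ in \eqref{eq:words} to the origin. Dually, it acts on $\mathfrak{t}_d$ by $t_{e'}\mapsto\sum_{\phi(e)=e'}t_e$. For $\phi=\circ_G^\Gamma$ this is the composition of the Drinfeld--Kohno contractad.

For a Koszul graded commutative algebra $H$ with quadratic dual Lie algebra $\mathfrak{g}$, the canonical map $C^\bullet_{\mathrm{CE}}(\mathfrak{g})\to H$ is a quasi-isomorphism; see \cite{Ber}. Here this map sends the dual of $t_e$ to $\omega_e$ and the duals of longer brackets to zero, so it is natural in $\Gamma$. Together with Corollary~\ref{cor:rational}, it gives
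\[
C^\bullet_{\mathrm{CE}}(\mathfrak{t}_d)\xrightarrow{\ \simeq\ }H^\bullet(\D_d)\simeq A(\D_d).\qedhere
\]
\end{proof}

\end{document}
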